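# Curvature singularities and vanishing curvature lines of the Blume-Emery-Griffiths model for arbitrary biquadratic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometrical phase diagrams of the mean-field Blume-Emery-Griffiths model have been obtained numerically for a few coupling ratios $r=K/J\ge-1$. We treat the problem analytically and include $r<-1$, where the order parameter manifold is four-dimensional. For any finite-state mean-field model with pair interactions, we show that the Ricci scalar $R$ tends to $+\infty$ at a critical point with one soft mode, unless that mode satisfies a balance condition. For the spin-1 model we list all possible exceptions, for all couplings and fields. Contrary to an earlier report, no $R=0$ line reaches the internal critical point. On the two-dimensional manifold we determine the sign of $R$ in zero field for every $r$. For $r<-1$ we find that two $R=0$ lines run from the bicritical or tetracritical point into the antiquadrupolar phase when $-7/2<r<-3/2$, and two into the ferromagnetic phase when $r<-(8+\sqrt{19})/6$. The degenerate values $r=-2,-3$ are excluded, and the thresholds are sharp.

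## I. INTRODUCTION

The Blume-Emery-Griffiths (BEG) model [1] is the standard lattice model in which magnetic order competes with density order. Its mean-field phase diagrams were mapped by Hoston and Berker [2]. For $r\ge-1$ they contain paramagnetic (P) and ferromagnetic (F) phases. For $r<-1$, antiquadrupolar (AQ) and ferrimagnetic (FI) phases also appear.

Erdem and Alata [3] applied Ruppeiner geometry [4] to the order parameter plane of the isotropic model and found $R\to+\infty$ with exponent 2 at the Curie point. Alata, Erdem and Gülpınar [5] added the crystal field, derived a formula for $R$, and traced its zeros numerically for $r=3,-0.15,-0.5,-1$. They left out $r<-1$, which two order parameters cannot describe. Akkurt, Erdem and Ekiz [6] recently treated $r=0$ with a magnetic field, and Sanwari and Sahay [7] studied spin-1 models with a different state space. That the critical divergence of $R$ usually has a common sign is known from scaling arguments and from many examples [4,8,9].

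The present work proves a general sign law for the order parameter metric and identifies where it can fail. It replaces the four numerical sign diagrams of Ref. [5] by a result for all $r$, corrects one of them, and extends the analysis to $r<-1$.

Section II describes the model and its equilibrium states. Section III gives the curvature formulas. Section IV contains the results and their derivations, and Sec. V concludes.

## II. MODEL HAMILTONIAN, GIBBS FREE ENERGY AND EQUILIBRIUM PHASES

On a bipartite lattice of coordination number $\gamma$, let
$$\mathcal H=-J\sum_{\langle ij\rangle}S_iS_j-K\sum_{\langle ij\rangle}S_i^2S_j^2+D\sum_iS_i^2-H\sum_iS_i,\qquad S_i=0,\pm1 .$$
We write $\theta,d,h$ for the thermal energy, $D$ and $H$ in units of $\gamma J>0$, and put $\beta=1/\theta$. Sublattice $\alpha=1,2$ has probabilities $p^\alpha_\pm=(q_\alpha\pm m_\alpha)/2$ and $p^\alpha_0=1-q_\alpha$. The other sublattice is denoted by $\bar\alpha$. The Bragg-Williams free energy per site, divided by $\theta$, is
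$$\psi=\frac12\sum_{\alpha,s}p^\alpha_s\ln p^\alpha_s-\frac\beta2\big[m_1m_2+rq_1q_2+h(m_1+m_2)-d(q_1+q_2)\big].\tag{1}$$

The states form a manifold $\mathcal M_4$. The uniform states, $p^1=p^2$, form the manifold $\mathcal M_2$ of Ref. [5]. On either manifold, an *equilibrium state* is a global minimum of $\psi$. All its probabilities are positive. A *critical point* is a local minimum with singular Hessian.

For repulsive coupling we use the notation
$$\rho=-r,\quad \kappa=\beta\rho,\quad w_\alpha=q_\alpha(1-q_\alpha),\quad \ell(q)=\ln\frac q{1-q},\quad L=\ln2-\beta d .$$
With $h=0$ and $\nu_\alpha=\beta m_{\bar\alpha}$, the self-consistent equations are
$$m_\alpha=q_\alpha\tanh\nu_\alpha,\qquad \ell(q_\alpha)+\kappa q_{\bar\alpha}-\ln\cosh\nu_\alpha=L.\tag{2}$$
They have exactly one uniform nonmagnetic solution $\bar q$, and we put $\bar w=\bar q(1-\bar q)$. The next lemma ensures that our later expansions describe equilibrium states.

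**Lemma.** *Let $\rho>1$, $h=0$ and $\bar q\le\theta$. If $\kappa\bar w\le1$, the P state is the only solution of Eq. (2). If $\kappa\bar w>1$, there is exactly one other solution up to sublattice exchange. It is nonmagnetic, and it is the equilibrium state.*

*Proof.* A magnetic solution may be taken to have $\nu_1,\nu_2>0$. Then $q_\alpha=\theta a_\alpha$ with $a_\alpha=\nu_{\bar\alpha}\coth\nu_\alpha$. Since $a_1a_2>1$, every magnetic solution satisfies
$$q_1q_2>\theta^2,\tag{3}$$
whatever the value of $r$. In particular $\theta<1$.

Now $\bar q\le\theta$ gives $L\le\ell(\theta)+\rho$. Also $\ell(\theta a)-\ell(\theta)\ge\ln a+\theta(a-1)/(1-\theta)$. Adding the two equations for $q_\alpha$ therefore gives
$$\Big(\rho+\frac\theta{1-\theta}\Big)(a_1+a_2-2)\le\sum_\alpha\ln\frac{\sinh\nu_\alpha}{\nu_\alpha}.$$
Because $\coth$ decreases, $a_1+a_2\ge\sum_\alpha\nu_\alpha\coth\nu_\alpha$. The function $\nu\coth\nu-1-\ln(\sinh\nu/\nu)$ vanishes at $0$ and has derivative $1/\nu-\nu/\sinh^2\nu>0$. These two facts contradict the displayed inequality, so no magnetic solution exists.

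Nonmagnetic solutions are the fixed points of $\Phi\circ\Phi$, where $\Phi(q)=1/(1+e^{\kappa q-L})$. At a nonuniform one, put $2\chi=\ell(q_1)-\ell(q_2)=\kappa(q_1-q_2)$. The identity $q_1-q_2=2\sqrt{w_1w_2}\sinh\chi$ gives
$$(\Phi\circ\Phi)'=\kappa^2w_1w_2=(\chi/\sinh\chi)^2<1 .$$
Hence there is at most one such point on each side of $\bar q$, and its existence requires $\Phi\circ\Phi(q)>q$ just above $\bar q$. This fails for $\kappa\bar w<1$. It also fails for $\kappa\bar w=1$, where $\Phi\circ\Phi(q)-q\simeq-\kappa^2(q-\bar q)^3/6$. For $\kappa\bar w>1$ the P state is unstable, so the minimum is the nonuniform solution. ∎

For $\rho>1$, the critical lines $\bar q=\theta$ and $\kappa\bar w=1$ meet at
$$\mathrm B:\qquad \bar q=\theta=1-\frac1\rho,\qquad d=\theta\Big(\ln\frac2{\rho-1}-\rho\Big),\qquad h=0.\tag{4}$$

## III. THERMODYNAMIC GEOMETRY IN THE RUPPEINER FORMALISM

Consider any model with finitely many sublattices and spin states, and
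$$\psi=\sum_a\omega_ap_a\ln p_a+(\text{a polynomial of degree at most 2 in }p).\tag{5}$$
Here $a$ labels a sublattice together with a state, and $\omega_a>0$ is the fraction of sites in that sublattice. In linear coordinates, put $g_{ij}=\partial_i\partial_j\psi$ and $T_{ijk}=\partial_i\partial_j\partial_k\psi$. The standard curvature formula for Hessian metrics [10] gives
$$R=\tfrac14\big(T_{ijk}T^{ijk}-\tau_k\tau^k\big),\qquad\tau_k=g^{ij}T_{ijk}.\tag{6}$$
Spheres have $R>0$ in this convention. It agrees with the final formula of Ref. [5] and is opposite to that of Ref. [9].

Only the entropy contributes to $T=-\sum_a\omega_a\,dp_a^3/p_a^2$. With $\chi_{ab}=g^{-1}(dp_a,dp_b)$, Eq. (6) becomes
$$R=\frac14\sum_{a,b}\frac{\omega_a\omega_b}{p_a^2p_b^2}\,\chi_{ab}\big(\chi_{ab}^2-\chi_{aa}\chi_{bb}\big).\tag{7}$$
By Jacobi's identity, a $2\times2$ minor of $g^{-1}$ is a cofactor of $g$ divided by $\det g$. Thus $(\det g)^2R$ is analytic, even at critical points. We write $R_2$ and $R_4$ for the curvatures of $\mathcal M_2$ and $\mathcal M_4$.

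For variations $u,v$ of the three probabilities, the BEG interaction is
$$I(u,v)=\delta_um\,\delta_vm+r\,\delta_uq\,\delta_vq=\sum_sj_su_sv_s,\qquad (j_+,j_0,j_-)=(2,\,r-1,\,2).$$
On $\mathcal M_2$ the metric is therefore $\sum_sg_s\,dp_s^2$ with $g_s=1/p_s-\beta j_s$. Let $\Delta=\sum_{a<b}g_ag_b$. For distinct $a,b,c$ one has $\chi_{ab}=-g_c/\Delta$ and $\chi_{aa}\chi_{bb}-\chi_{ab}^2=1/\Delta$. Equation (7) then reproduces the formula of Ref. [5]:
$$R_2=-\frac{\theta^3\mathcal C}{2\mathcal A^2},\qquad \mathcal C=r(1-q)^2+2q-1+m^2-\theta,\qquad\mathcal A=-\theta^2p_+p_0p_-\Delta.\tag{8}$$

On $\mathcal M_4$ we need the nonmagnetic states explicitly. Put
$$\zeta_\alpha=2q_\alpha-1,\qquad D_m=1-\beta^2q_1q_2,\qquad D_q=1-\kappa^2w_1w_2 .$$
The inverse Hessian of $2\psi$ has the $m$ and $q$ blocks
$$\frac1{D_m}\begin{pmatrix}q_1&\beta q_1q_2\\ \beta q_1q_2&q_2\end{pmatrix},\qquad\frac1{D_q}\begin{pmatrix}w_1&-\kappa w_1w_2\\-\kappa w_1w_2&w_2\end{pmatrix}.$$
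Its only nonzero third derivatives are $\partial_{m_\alpha}^2\partial_{q_\alpha}(2\psi)=-1/q_\alpha^2$ and $\partial^3_{q_\alpha}(2\psi)=\zeta_\alpha/w_\alpha^2$. Halving a metric doubles $R$, so Eq. (6) yields
$$R_4=\frac{E_1}{D_m^2D_q}+\frac{E_2}{D_mD_q^2}+\frac{\kappa\zeta_1\zeta_2}{D_q^2},\tag{9}$$
where
$$E_1=\sum_\alpha\frac{1-q_\alpha}{q_\alpha}-\kappa(1-q_1)(1-q_2)(2-3D_m),\qquad E_2=\sum_\alpha\zeta_\alpha\Big[\frac1{q_\alpha}-\kappa(1-q_{\bar\alpha})\Big].$$

## IV. RESULTS AND DISCUSSION

### A. Sign of the critical divergence

Call a nonzero tangent vector $e$ *balanced* if $|e_a|/p_a$ is constant on each sublattice. The components of $e$ sum to zero on each sublattice. A balanced vector can therefore exist only if some set of spin states has probability exactly $1/2$.

**Result 1.** *Consider a critical point of a model (5) at which the kernel of $g$ is spanned by one unit vector $e$. Approach it in any way through parameters and states with $g>0$, and let $\lambda$ be the smallest eigenvalue of $g$. Then*
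$$\lambda^2R\to\tfrac12\,g^+(\sigma,\sigma),\qquad\sigma=\sum_a\omega_a(e_a/p_a)^2dp_a,\tag{10}$$
*where $g^+$ is the inverse of $g$ on $e^\perp$. The limit is zero if $e$ is balanced and strictly positive otherwise.*

*Proof.* Continue $e$ as the unit eigenvector of $\lambda$. Then $g^{-1}=e\otimes e/\lambda+g^+$, with $g^+$ continuous. Put $t=T(e,e,e)$ and $\tau^+_k=(g^+)^{ij}T_{ijk}$. Since $T(e,e,\cdot)=-\sigma$,
$$T_{ijk}T^{ijk}=\frac{t^2}{\lambda^3}+\frac{3g^+(\sigma,\sigma)}{\lambda^2}+O(\lambda^{-1}),$$
$$\tau_k\tau^k=\frac{t^2}{\lambda^3}+\frac{g^+(\sigma,\sigma)+2t\,\tau^+(e)}{\lambda^2}+O(\lambda^{-1}).$$
The terms in $\lambda^{-3}$ cancel in Eq. (6). At a local minimum the third derivative along a null vector vanishes, so $t\to0$. This proves Eq. (10).

At the critical point $\sigma(e)=-t=0$. The limit therefore vanishes exactly when $\sigma$ vanishes on all tangent vectors. This means that $(e_a/p_a)^2$ is constant on each sublattice. ∎

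### B. All critical points of the BEG model

**Result 2.** *For arbitrary $r,d,h$ and $\theta>0$, on either manifold, $R\to+\infty$ at every critical point, with only the following possible exceptions:*

1. *$m_\alpha=0$, $q_\alpha=1/2$, $h=0$, $\theta=|r|/4$, $d=r/2+\theta\ln2$, with $|r|\ge2$. For $r>0$ this is the external critical point C. For $r<0$ it is the top $\tilde{\mathrm C}$ of the P–AQ line.*
2. *The point B of Eq. (4), on $\mathcal M_4$.*
3. *For $r>1$, the two uniform states with $q=\theta=r/(r+1)$ and $m=\pm1/(r+1)$. They lie in the nonzero field $h=\pm\theta[\operatorname{artanh}(1/r)-1/r]$.*

*Proof.* A null vector $(v^1,v^2)$ satisfies
$$\theta\,v_s^\alpha/p_s^\alpha=s\,\delta m_{\bar\alpha}+rs^2\,\delta q_{\bar\alpha}+\text{const}.\tag{11}$$
This includes $\mathcal M_2$ as the case $v^1=v^2$. If one $v^\alpha$ vanishes, so does the other. The kernel thus has dimension at most two. By Result 1, it suffices to find the balanced null vectors and the two-dimensional kernels.

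*Balanced null vectors.* On each sublattice some state $s_\alpha$ has probability $1/2$. For a constant $c_\alpha\ne0$, one of the following holds:

- $s_\alpha=0$, $v_s^\alpha/p^\alpha_s=c_\alpha(1-2s^2)$, and $(\delta m_\alpha,\delta q_\alpha)=-c_\alpha(m_\alpha,\tfrac12)$.
- $s_\alpha=\pm1$, $v_s^\alpha/p^\alpha_s=c_\alpha(s^2+s_\alpha s-1)$, and $(\delta m_\alpha,\delta q_\alpha)=c_\alpha s_\alpha(q_\alpha,m_\alpha)$.

Suppose one $s_\alpha$ is $0$. Equation (11) gives $\delta m_{\bar\alpha}=0$, which forces $s_{\bar\alpha}=0$ and then $m_1=m_2=0$. The $s^2$ terms give $4\theta c_\alpha=rc_{\bar\alpha}$, so $\theta=|r|/4$. Magnetic stability requires $\theta\ge1/2$, and stationarity fixes $d$ and $h$. This is case 1.

Otherwise, Eq. (11) reads
$$\theta c_\alpha s_\alpha=c_{\bar\alpha}s_{\bar\alpha}q_{\bar\alpha},\qquad\theta c_\alpha=rc_{\bar\alpha}s_{\bar\alpha}m_{\bar\alpha}.$$
We also have $s_\alpha m_\alpha=1-q_\alpha>0$. It follows that $s_1s_2r>0$ and $q_1=q_2=\theta=|r|/(1+|r|)$. The condition $|m_\alpha|<q_\alpha$ gives $|r|>1$. For $r<0$ we would have $m_2=-m_1\ne0$, which contradicts the two equations $\theta\operatorname{artanh}(m_\alpha/q_\alpha)=m_{\bar\alpha}+h$. For $r>0$ we obtain case 3.

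*Two-dimensional kernels.* On $\mathcal M_2$ these would require $T=0$, which never holds. On $\mathcal M_4$ the kernel defines a linear bijection
$$U:\ v^1/p^1\longmapsto-v^2/p^2$$
between mean-zero functions of $s$. It preserves second moments, since both equal $\beta I(v^1,v^2)$. It preserves third moments, since $T(v,v,v)=0$ on the kernel.

Extend $U$ by $U1=1$. Polarization gives $\langle f_1f_2f_3\rangle_1=\langle Uf_1\,Uf_2\,Uf_3\rangle_2$ for all functions. Hence $U$ is an isometry and $U(f_1f_2)=Uf_1\,Uf_2$. Such a map permutes the indicator functions of the three states. So there is a permutation $\pi$ with $p^2_s=p^1_{\pi s}$ and $v^2_s=-v^1_{\pi s}$. Equation (11) now states that
$$\sum_su_sv_s/p^1_s=-\beta\sum_sj_su_sv_{\pi s}$$
for all tangent vectors $u,v$.

Take $u=\mathbf 1_a-\mathbf 1_c$ and $v=\mathbf 1_b-\mathbf 1_c$ with $a,b,c$ distinct. The left side is $1/p_c^1>0$.

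- If $\pi$ fixes a state $c=\pm1$, the choice $a=-c$ makes the right side negative.
- If $\pi$ is a 3-cycle, the choice $a=+1$, $b=\pi a$ makes it $-2\beta$.

Thus $\pi$ exchanges $+1$ and $-1$. The three choices of $c$ then give $p_\pm=\theta/2$ and $p_0=-\theta/(r+1)$. By normalization, this is B. ∎

In particular, $R\to+\infty$ at the internal critical point C′ of the F phase, from every direction. All states sufficiently close to it have $R>0$. The $R=0$ line for $r=-0.5$ therefore does not meet C′, as reported in Ref. [5], and $R$ does not change sign there. The gap is easy to miss in a plot, because on a critical isotherm an offset $\delta q$ corresponds to $\delta d=O(\delta q^3)$.

The exception at C is real. Let $r>2$, $\theta=r/4$, $m=0$ and $q=\frac12+\delta$. Then $\mathcal C\simeq(2-r)\delta$, $\mathcal A=(q-\theta)r\delta^2$ and $d-d_C\simeq-4r\delta^3/3$. Hence
$$R_2\simeq-\frac{r^2}{6(r-2)(d-d_C)},$$
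and the sign changes through a simple pole.

### C. Geometrical phase diagrams on $\mathcal M_2$

Let $h=0$. Put $q_0=1-1/r$ if $r>1$, and $q_0=0$ otherwise. We count $R=+\infty$ as positive.

**Result 3.** *If $\theta\le q_0$, then $R_2<0$ in every equilibrium state. If $\theta>q_0$, then $R_2>0$ exactly when $q_-<q<q_+$, where*
$$q_-=\begin{cases}0,&\theta\ge r-1,\\[2pt] 1-\big[1+\sqrt{1-r(1-\theta)}\,\big]/r,&\theta<r-1.\end{cases}$$
*For $\theta\ge1$, $q_+=1$. For $\theta<1$, $q_+\in(\theta,1)$ is the only zero of $\mathcal C$ on the ferromagnetic branch. As $d$ increases along any isotherm, the signs of $R_2$ occur in the order $-,+,-$, where some may be absent. The P phase contains states with $R_2<0$ if and only if $r>1$.*

*Proof.* Minimize first over $m$ at fixed $q$. For $q\le\theta$ this gives $m=0$. For $q>\theta$ it gives $|m|=\theta\nu$ with $q=\theta\nu\coth\nu$. Thus $m^2$ is a nondecreasing function of $q$. By Eq. (8), $\mathcal C$ is strictly increasing for $q>q_0$, and strictly decreasing for $q<\min(q_0,\theta)$. We can also write
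$$\mathcal C=(1-q)[r(1-q)-1]+(q-\theta)+m^2 .$$

If $\theta\le q_0$, all three terms are nonnegative on $[\theta,q_0]$. By monotonicity, $\mathcal C>0$ everywhere, except when $q=\theta=q_0$. In that state $g=0$ and $T\ne0$, so it is not a minimum.

If $\theta>q_0$, then $\mathcal C(q_0)<0$ and $\mathcal C(0)=r-1-\theta$. Solving the quadratic equation $\mathcal C=0$ at $m=0$ gives $q_-$. For $\theta\ge1$ we have $\mathcal C(1)=1-\theta\le0$. For $\theta<1$ we have $\mathcal C(\theta)<0<\mathcal C(1)$. This gives $q_+$.

Adding the minimality inequalities at two fields $d,d'$ gives $(d-d')(q-q')\le0$, which proves the ordering of signs. The last claim follows because $q\to0$ as $d\to\infty$. ∎

There are thus at most two vanishing curvature lines. On the paramagnetic branch the line is
$$\theta=2q-1+r(1-q)^2,\qquad d=rq+\theta\ln\frac{2(1-q)}q .$$
On the ferromagnetic branch, with parameter $\nu>0$ and $t=\tanh\nu$, it is
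$$(r+t^2)q^2+\Big(2-2r-\frac t\nu\Big)q+r-1=0,\qquad\theta=\frac{qt}\nu,\qquad d=rq+\theta\ln\frac{2(1-q)\cosh\nu}q .$$
Each appears in the phase diagram wherever its branch is the equilibrium one. The paramagnetic line has the asymptote $\theta=r-1$. It exists already for $1<r<2$, where there is no point C for it to prolong.

### D. Paramagnetic and antiquadrupolar phases for $r<-1$

**Result 4.** *Let $h=0$ and $\rho>1$.*

*(a) $R_4>0$ throughout the P phase.*

*(b) Along $d=\mu\theta$ with $\theta\to0$, the equilibrium state is AQ, and*
$$\theta^2R_4\to q_*\big[1-\rho^2(1-q_*)\big],\qquad q_*=\frac2{2+e^\mu}.$$
*So $R_4$ takes both signs in the AQ phase, and its zeros reach $(d,\theta)=(0,0)$ with $d/\theta\to\ln[2/(\rho^2-1)]$.*

*(c) For $\rho>2$, the zeros of $R_4$ near $\tilde{\mathrm C}=(d_c,\theta_c)$ form one curve in the AQ phase, tangent to the critical line:*
$$\theta_c-\theta\simeq\frac{7\rho^2-16}{24\rho(\rho^2-2)}\,(d-d_c)^2 .$$
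*Below this curve $R_4<0$, and $R_4\to-\infty$ as $\theta\uparrow\theta_c$ at $d=d_c$.*

*Proof.* (a) Put $q_1=q_2=q$ and $k=\kappa q(1-q)\in(0,1)$. The last term of Eq. (9) is nonnegative. The first two, multiplied by $qD_mD_q$, give
$$(1-q)\Big[\frac{2(1-k)}{D_m}+3k\Big]+\frac{2(2q-1)}{1+k}.$$
Since $0<D_m<1$, this exceeds $(1-q)(2+k)-2(1-q)>0$.

(b) Up to a constant, $2\psi=K_1+K_2+\beta(\rho q_1q_2-m_1m_2)$. Here $K_\alpha\ge0$ is the relative entropy of $p^\alpha$ with respect to the distribution proportional to $e^{-\mu s^2}$. The last term is at least $\beta(\rho-1)q_1q_2$, and it vanishes when $q_1q_2=0$. Limits of minima therefore minimize $K_1+K_2$ subject to $q_1q_2=0$. Up to exchange, $q_1\to q_*$ and $q_2\to0$.

Equation (2) now gives $q_2\le2e^{-\mu-\beta(\rho-1)q_1}$, which is exponentially small. By Eq. (3) the state is nonmagnetic. Equation (9) reduces to
$$R_4=\frac{D_q-D_m}{q_2D_m^2D_q^2}+O(\beta)=\beta^2q_1\big[1-\rho^2(1-q_1)\big]+O(\beta).$$
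The estimates are uniform for bounded $\mu$, so the claim about zeros follows by continuity.

(c) The Lemma applies near $\tilde{\mathrm C}$, because $\bar q=1/2<\theta_c$ there. Write $\zeta_{1,2}=\zeta\pm\delta$. In the AQ phase, the difference and the sum of Eqs. (2) give $\theta$ and $d$ as analytic functions of $(\zeta,\delta)$:
$$\frac\kappa4=\frac{\theta_c}\theta=1+\zeta^2+\frac{\delta^2}3+O(4),\qquad d-d_c=-\rho\zeta+O(2).$$
Here $O(n)$ denotes terms of degree at least $n$. We then have $D_q=\frac43\delta^2+O(4)$, $E_2=-8\delta^2+O(3)$, $D_m\to1-4/\rho^2$ and $E_1/D_m\to3$. Hence
$$D_q^2R_4=4\zeta^2-\frac{8(\rho^2-2)}{\rho^2-4}\,\delta^2+O(3).$$
By the Morse lemma, the zeros with $\delta>0$ form two arcs, on which $\delta^2\simeq\zeta^2(\rho^2-4)/[2(\rho^2-2)]$. These are the two halves of the stated curve. At $d=d_c$ we have $\zeta=O(\delta^2)$, so $R_4$ is negative and of order $\delta^{-2}$. ∎

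### E. The bicritical and tetracritical point

Let $\rho_*=(8+\sqrt{19})/6\approx2.06$.

**Result 5.** *Let $h=0$, $\rho>1$ and $\rho\notin\{3/2,\,2,\,\rho_*,\,3,\,7/2\}$. Near B, the zeros of $R_4$ in the equilibrium phase diagram are as follows.*

- *In the AQ phase they form exactly two arcs ending at B if $3/2<\rho<7/2$. Otherwise there are none.*
- *In the F phase they form exactly two arcs ending at B if $\rho>\rho_*$. Otherwise there are none.*
- *In the P and FI phases there are none.*

*Between the two arcs of a pair $R_4<0$, and elsewhere $R_4>0$. On any ray from B that is not tangent to an arc or a phase boundary, $|R_4|$ grows as the inverse square of the distance.*

*Proof.* We reduce $\psi$ to its two soft modes, compute $R_4$ along rays, and then count the zeros.

*Reduction.* By the Lemma, the P state is the unique equilibrium state at B. By compactness, equilibrium states for nearby parameters are close to it. Write
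$$m_{1,2}=x\pm n,\qquad q_{1,2}=\bar q+z\pm y,\qquad a=1/\bar q-\beta,\qquad b=1/\bar w-\kappa .$$
For the values at B, put $\varepsilon=1/\rho$, $q=1-\varepsilon$ and $w=q\varepsilon$. The Jacobian $\partial(a,b)/\partial(\bar q,\beta)$ equals $q/w^2\ne0$ at B, so $(a,b)$ are local coordinates on the phase diagram.

Give $x,y$ weight 1 and $a,b,z,n$ weight 2. Up to a constant and terms of weight at least 6, Eq. (1) is
$$\psi=\frac{ax^2+by^2}2+\frac{z^2}w+\frac{n^2}q+\frac z2\Big[\frac{(1-2\varepsilon)y^2}{w^2}-\frac{x^2}{q^2}\Big]-\frac{xyn}{q^2}+\frac{x^4}{12q^3}+\frac{x^2y^2}{2q^3}+\frac{(1-3w)y^4}{12w^3}.$$
Minimizing over $z$ and $n$ gives an analytic function, even in $x$ and in $y$:
$$V=\tfrac12(ax^2+by^2)+\tfrac14(ux^4+2cx^2y^2+vy^4)+\cdots,$$
$$u=\frac{4-3\varepsilon}{12q^3},\qquad c=\frac1{4q^3\varepsilon},\qquad v=\frac1{12q^3\varepsilon^3}.$$

The quantity $c^2-uv$ has the sign of $3-\rho$. Minimizing over $(x^2,y^2)$ gives the two familiar alternatives [2,11]. For $\rho<3$, B is bicritical, and a first-order line tangent to $a/\sqrt u=b/\sqrt v<0$ separates F ($y=0$) from AQ ($x=0$). For $\rho>3$, B is tetracritical, and an FI sector with $xy\ne0$ lies between them.

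*Curvature along rays.* The surface $\partial_z\psi=\partial_n\psi=0$ is $g$-orthogonal to $\partial_z$ and $\partial_n$. On its tangent vectors, $g$ and $T$ equal the Hessian $\mathsf H$ and the third derivative of $V$. At distance $s$ from B on a ray inside a phase, we have $x,y=O(s^{1/2})$, $\mathsf H^{-1}=O(s^{-1})$ and $V'''=O(s^{1/2})$. Splitting the indices in Eq. (6) gives
$$R_4=R_V+\frac w8Q(T_z)+\frac q8Q(T_n)+O(s^{-3/2}),\tag{12}$$
where
$$Q(M)=3\operatorname{tr}\big[(\mathsf H^{-1}M)^2\big]-\big[\operatorname{tr}(\mathsf H^{-1}M)\big]^2,$$
$$T_z=\begin{pmatrix}-1/q^2&0\\0&(1-2\varepsilon)/w^2\end{pmatrix},\qquad T_n=-\frac1{q^2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The term $R_V$ is Eq. (6) applied to $V$:
$$R_V=-\frac1{2(\det\mathsf H)^2}\begin{vmatrix}V_{xx}&V_{xy}&V_{yy}\\V_{xxx}&V_{xxy}&V_{xyy}\\V_{xxy}&V_{xyy}&V_{yyy}\end{vmatrix}.$$
Note that $Q\ge0$, because $\mathsf H^{-1}M$ has two real eigenvalues.

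In FI, where $uv>c^2$, the determinant gives
$$R_V\simeq\frac{c\,[\,cu\,x^4+(3uv-c^2)x^2y^2+cv\,y^4\,]}{4(uv-c^2)^2x^4y^4}>0.\tag{13}$$

In F and AQ, $\mathsf H=\operatorname{diag}(\lambda_x,\lambda_y)$. In F we have $\lambda_x\simeq2ux^2$, $V_{xxx}\simeq6ux$ and $V_{xyy}\simeq2cx$, so
$$R_V\simeq\frac{c^2}{u\lambda_y^2}-\frac{3c}{\lambda_x\lambda_y}.$$
The AQ value follows by exchanging $(x,u)$ with $(y,v)$.

Put $X=1/\lambda_x$ and $Y=1/(\varepsilon\lambda_y)$. In both phases the $Q$ terms contribute $\varepsilon X^2+(1+\varepsilon)XY+(1-2\varepsilon)^2Y^2/\varepsilon$ to $4q^3R_4$. Adding $R_V$, we obtain
$$\text{F:}\quad 4q^3R_4\simeq\varepsilon X^2-(2-\varepsilon)XY+\Big[\frac{(1-2\varepsilon)^2}\varepsilon+\frac3{4-3\varepsilon}\Big]Y^2,\tag{14}$$
$$\text{AQ:}\quad 4q^3R_4\simeq4\varepsilon X^2-(2-\varepsilon)XY+\frac{(1-2\varepsilon)^2}\varepsilon Y^2.\tag{15}$$
Their discriminants are, respectively,
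$$\frac{3\varepsilon(15\varepsilon^2-32\varepsilon+12)}{4-3\varepsilon}\qquad\text{and}\qquad3(7\varepsilon-2)(2-3\varepsilon).$$
The first is positive exactly for $\rho>\rho_*$, and the second exactly for $3/2<\rho<7/2$. A negative discriminant makes the form positive definite. A positive one gives two positive roots, where $\rho\ne2$ is used for Eq. (15).

*The roots lie in the equilibrium sectors.* For $\rho>3$, each of the two sectors contains all positive ratios $X/Y$. For $\rho<3$, the first-order line restricts F to $X/Y>\varepsilon(c-\sqrt{uv})/(2u)$. This bound is less than $\varepsilon c/(2u)=3/[2(4-3\varepsilon)]$. Both roots of Eq. (14) exceed $3/[(2-\varepsilon)(4-3\varepsilon)]$, so they lie inside the sector.

Similarly, AQ is restricted to $Y/X>(c-\sqrt{uv})/(2v\varepsilon)$, a bound less than $3\varepsilon/2$. Both roots $Y/X$ of Eq. (15) exceed $4\varepsilon/(2-\varepsilon)>2\varepsilon$.

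*Counting zeros.* The function $(\det g)^2R_4$ is analytic by Sec. III, and it is even in $x$ and $y$ on the reduced surface. On each branch, $x^2$ and $y^2$ are analytic in $(a,b)$. So this function is analytic in $(a,b)$ on each branch. The ray asymptotics show that its Taylor series begins with a quadratic form, and they determine that form.

In F and AQ, $(\lambda_x,\lambda_y)$ are local coordinates. For example, in F they equal $(-2a,\ b-ca/u)$ to first order. The quadratic form is a positive multiple of $\lambda_x^2\lambda_y^2$ times Eq. (14) or (15), and it is nondegenerate. The Morse lemma then gives exactly the stated arcs and signs.

In FI, $(x^2,y^2)$ are local coordinates. By Eq. (13) and $Q\ge0$, the form is bounded below on the closed quadrant by a positive multiple of $x^4+y^4$. Hence $R_4>0$ there near B. The P phase is covered by Result 4(a), and its growth rate by Eq. (12). ∎

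Table I collects these findings. In every row, the AQ phase also has the low-temperature sign change of Result 4(b).

**Table I.** Vanishing curvature lines at the critical points for $r<-1$ and $h=0$.

| Coupling ratio | Arcs from B into AQ | Arcs from B into F | Line tangent at $\tilde{\mathrm C}$ |
|---|---|---|---|
| $-3/2<r<-1$ | 0 | 0 | no |
| $-2<r<-3/2$ | 2 | 0 | no |
| $-\rho_*<r<-2$ | 2 | 0 | yes |
| $-7/2<r<-\rho_*$, $r\ne-3$ | 2 | 2 | yes |
| $r<-7/2$ | 0 | 2 | yes |

## V. CONCLUSIONS

In every finite-state mean-field model with pair interactions, the curvature of the order parameter metric diverges to $+\infty$ at a critical point with one unbalanced soft mode. For the BEG model in zero field and at positive temperature, it follows that vanishing curvature lines can reach only the critical points C, $\tilde{\mathrm C}$ and B. They cannot reach C′.

On the two-dimensional manifold, the zero-field sign of $R$ is determined for every coupling ratio. On the four-dimensional manifold needed for $r<-1$, the paramagnet is always positively curved and the antiquadrupolar phase always shows both signs. The pattern of zeros at B changes at $r=-3/2$, $-(8+\sqrt{19})/6$ and $-7/2$, although the ordinary phase diagram near B does not change its type at these values.

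We have not analysed B at the five excluded ratios, or the two exceptional points in nonzero field. The course of the zeros of $R_4$ deep inside the ordered phases is fixed by Eq. (7), but we have not classified it.

**Data Availability Statement.** This work is analytical and generated no data.
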